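\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\Gds{\mathcal{G}^{\varepsilon}_{ds}}
\def\DC{\mathcal{DC}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{The algebraic double concordance group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Seifert matrix is stably hyperbolic if and only if it is hyperbolic over the reals and over the $p$-adic integers for every prime $p$.
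This gives a complete set of invariants for the algebraic double concordance group, which we show is isomorphic to $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
We also determine which simple knots of odd dimension at least five are doubly slice.
\end{abstract}
\maketitle

\section{Introduction}

An $n$-knot $K\subset S^{n+2}$ is \emph{doubly slice} if some unknotted $(n+1)$-sphere in $S^{n+3}$ meets the equator in $K$.
For odd $n$, Sumners~\cite{Sumners} showed that such a knot has a hyperbolic Seifert matrix, just as a slice knot has a metabolic one.
In 1969, Levine~\cite{LevineGroups,LevineInvariants} classified Seifert matrices modulo the metabolic ones: he found complete invariants and determined the isomorphism type of the resulting algebraic concordance group.
In this article we solve the corresponding problem for hyperbolic matrices.

\subsection{Set-up and the algebraic double concordance group}

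Fix $\eps=\pm1$.
A \emph{Seifert matrix} is a square integral matrix $V$, of size $m$ say, such that $V+\eps V^T$ is invertible over $\Z$.
For a commutative ring $R$, a submodule $L\subset R^m$ is \emph{isotropic} if $x^TVy=0$ for all $x,y\in L$.
We call $V$ \emph{hyperbolic over $R$} if $R^m$ is the direct sum of two isotropic submodules; when no ring is mentioned, we mean $R=\Z$.
We call $V$ \emph{stably hyperbolic} if $V\oplus H$ is hyperbolic for some hyperbolic Seifert matrix $H$.

Declare $V$ and $V'$ equivalent if $V\oplus H$ is congruent to $V'\oplus H'$ for some hyperbolic $H$ and $H'$.
Under block sum, the equivalence classes form the \emph{algebraic double concordance group} $\Gds$.
The same construction applied to $n$-knots and doubly slice $n$-knots gives the \emph{double concordance group} $\DC_n$.
Seifert matrices define a homomorphism $\DC_{2k-1}\to\Gds$, where $\eps=(-1)^k$.

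\subsection{Hyperbolic Seifert matrices}

The group $\Gds$ was studied by Stoltzfus~\cite{Stoltzfus}, and its surjection onto Levine's group is known to have infinitely generated kernel.
Over a field, hyperbolicity is governed by Milnor's classification of isometries~\cite{Milnor}.
Levine~\cite{LevineHyperbolic} described the resulting signatures, and Orson~\cite{OrsonWitt} computed the double Witt groups of linking forms over Dedekind domains, which covers Seifert forms over a field.
To our knowledge, neither complete invariants nor the isomorphism type were known over $\Z$; see the discussion in~\cite[Section~1.1]{LivingstonMeier}.
The reason Levine's method does not apply is that a matrix that is metabolic over $\Q$ is metabolic over $\Z$, whereas two complementary rational subspaces need not meet $\Z^m$ in complementary summands.

We will say nothing about the non-abelian obstructions to double sliceness, for which we refer to~\cite{GilmerLivingston,Ruberman,OrsonPowell,KimKim}.

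\subsection{A complete set of invariants}

Conway and Orson~\cite[Section~5]{ConwayOrson} show that the signature of a doubly slice link vanishes at \emph{every} point of the torus, including the zeros of the Alexander polynomial, where sliceness does not force it to vanish.
The reason is that a pair of complementary isotropic summands still forces the signature to be zero after the form has become singular.

We use this fact over $\R$ in Proposition~\ref{prop:Real}, and a similar phenomenon occurs at every completion of $\Z$.
The matrix
\[
z:=(V+\eps V^T)^{-1}V
\]
makes $R^m$ into an $R[z]$-module, and complementary isotropic summands descend to the multiplicity space of each self-dual indecomposable summand of this module.
These spaces carry forms over fields, which we call the \emph{residual forms} of $V$ over $R$; see Definition~\ref{def:Residual}.
Over $\R$, they give the signatures $\sigma_{\lambda,j}(V)$ of Milnor and Levine, recalled in Subsection~\ref{sub:Signatures}.
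Over the $p$-adic integers $\Z_p$, they are Hermitian, symmetric or alternating forms over finite fields.
Our first result, proved in Subsection~\ref{sub:Stable}, says that there are no further invariants.

\begin{theorem}\label{thm:Stable}
For a Seifert matrix $V$, the following are equivalent:
\begin{enumerate}
\item $V$ is stably hyperbolic, that is, $[V]=0\in\Gds$;
\item $V$ is hyperbolic over $\R$ and over $\Z_p$ for every prime $p$;
\item all the signatures $\sigma_{\lambda,j}(V)$ vanish and, for every prime $p$, each residual form of $V$ over $\Z_p$ has even rank and, if it is symmetric, trivial discriminant.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:Structure} we deduce the structure of the group and the order of each element.

\begin{theorem}\label{thm:Structure}
For $\eps=\pm1$, there is an isomorphism
\[
\Gds\cong\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty.
\]
A class $[V]$ has finite order if and only if all the $\sigma_{\lambda,j}(V)$ vanish, and in this case $V\oplus V\oplus V\oplus V$ is hyperbolic.
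A class of finite order has order four if and only if, over some $\Z_p$, it has a symmetric residual form of odd rank over a field with $3 \bmod 4$ elements.
\end{theorem}

\subsection{Doubly slice simple knots}

To pass from stably hyperbolic to hyperbolic matrices, one more condition is needed: the local decompositions must have the same rational type.
In the next statement, the \emph{unit part} of a $p$-adic module is the summand on which the eigenvalues of $z(1-z)$ are $p$-adic units.

\begin{theorem}\label{thm:Unstable}
Let $V$ be a Seifert matrix of size $m$.
\begin{enumerate}
\item $V$ is hyperbolic if and only if there are decompositions into isotropic submodules
\[
\Q^m=L\oplus L'\qquad\text{and}\qquad \Z_p^m=L_p\oplus L_p'\quad\text{for every prime $p$},
\]
such that $L_p\otimes\Q\cong L\otimes\Q_p$ as $\Q_p[z]$-modules.
\item If $\det V\neq0$, then the Blanchfield form of $V$ is hyperbolic if and only if the same condition holds with $\Z_p^m$ and $L\otimes\Q_p$ replaced by their unit parts.
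\end{enumerate}
\end{theorem}

A $(2k-1)$-knot is \emph{simple} if its exterior has the homotopy groups of a circle in degrees less than $k$.
For such knots the algebra determines the geometry, and we obtain the following.

\begin{corollary}\label{cor:Simple}
Let $n\geq5$ be odd.
\begin{enumerate}
\item The simple knots form a direct summand of $\DC_n$ isomorphic to $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.
\item A simple $n$-knot $K$ has finite order in $\DC_n$ if and only if its signatures $\sigma_{\lambda,j}$ vanish, if and only if $K\# K\# K\# K$ is doubly slice.
\item There is an algorithm which decides, from a Seifert matrix, whether a simple $n$-knot is doubly slice.
\end{enumerate}
\end{corollary}

The same algorithm decides whether the Blanchfield form of a classical knot is hyperbolic.

\begin{remark}
The arithmetic tools we use are classical.
Reduction modulo the radical of an endomorphism ring is the method of Quebbemann, Scharlau and Schulte~\cite{QSS}, and the use of strong approximation to pass from local to integral solutions goes back to Eichler and Kneser.
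Arithmetic methods were applied to factorisation, cancellation and finiteness problems for simple knots in~\cite{Bayer,BayerStoltzfus,BKW}.
\end{remark}

\subsection{Examples}

Example~\ref{ex:Stevedore} shows that the stevedore knot has order four in the algebraic double concordance group.
Example~\ref{ex:Cancellation} shows that the condition on rational types in Theorem~\ref{thm:Unstable} cannot be dropped: it gives a stably hyperbolic $4\times4$ Seifert matrix whose Blanchfield form is not hyperbolic.

A word of warning is needed here.
It is asserted in~\cite{OrsonL} that stably hyperbolic Seifert forms and Blanchfield forms are hyperbolic, and the second statement is attributed there to~\cite{BayerStoltzfus}.
Example~\ref{ex:Cancellation} contradicts both statements.
It can be checked by hand and does not depend on our theorems, and our proofs use no result from those two papers.

\subsection*{Organisation}
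Section~\ref{sec:Splittings} rephrases hyperbolicity in terms of idempotents.
Section~\ref{sec:Local} introduces the local invariants.
Theorems~\ref{thm:Stable} and~\ref{thm:Unstable} are proved in Section~\ref{sec:Global}, and Theorem~\ref{thm:Structure} and Corollary~\ref{cor:Simple} in Section~\ref{sec:Structure}.
Section~\ref{sec:Examples} contains the examples.

\subsection*{Conventions}
Knots are oriented, piecewise linear and locally flat.
The ring $R$ is always one of $\Z,\Q,\R,\Z_p,\Q_p$.
We write $rV$ for the block sum of $r$ copies of $V$, and $G^\infty$ for a countably infinite direct sum of copies of $G$.
The discriminant of a symmetric form $h$ of rank $2r$ is the square class of $(-1)^r\det h$.

\section{Seifert matrices and splittings}\label{sec:Splittings}

In this section we encode a pair of complementary isotropic summands by an idempotent.
Subsection~\ref{sub:Idempotents} does this for Seifert matrices and Subsection~\ref{sub:Blanchfield} for Blanchfield forms.

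\subsection{Splittings}\label{sub:Idempotents}

Let $V$ be a Seifert matrix of size $m$, and set
\[
\theta(x,y):=x^TVy,\qquad b(x,y):=x^T(V+\eps V^T)y.
\]
The form $b$ is nonsingular and $\eps$-symmetric, so $b(ax,y)=b(x,a^*y)$ defines an involution $a\mapsto a^*$ on $M_m(R)$.
We have $\theta(x,y)=b(x,zy)$, and therefore $b(zx,y)=\eps\theta(y,x)=b(x,y)-\theta(x,y)$.
In other words,
\[
z+z^*=1.
\]
Let $A_R=A_R(V)$ be the centraliser of $z$ in $M_m(R)$, that is, the endomorphism ring of the $R[z]$-module $R^m$.
It is preserved by the involution, it contains $z$ in its centre, and $A_R=A_\Z\otimes R$ because $R$ is flat over $\Z$.
The eigenvalues of $z$ are algebraic integers, so $2z-1$ is invertible over $\Q$.

\begin{definition}
A \emph{splitting} in a ring with involution is an idempotent $e$ with $e+e^*=1$.
A \emph{splitting of $V$ over $R$} is a splitting in $A_R$.
\end{definition}

\begin{lemma}\label{lem:Splitting}
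The assignment $e\mapsto(eR^m,(1-e)R^m)$ is a bijection from the splittings of $V$ over $R$ to the ordered pairs of complementary isotropic submodules of $R^m$.
\end{lemma}
\begin{proof}
If $e$ is a splitting, then $\theta(ex,ey)=b(x,e^*ezy)=0$, and the same holds for $1-e$.
Conversely, let $R^m=L\oplus L'$ with $L$ and $L'$ isotropic.
The nonsingular form $b$ vanishes on both summands, so each is its own orthogonal complement.
Since $b(L,zL)=\theta(L,L)=0$, we get $zL\subset L$, and similarly $zL'\subset L'$.
The projection $e$ onto $L$ along $L'$ therefore lies in $A_R$, and it satisfies $b(ex,y)=b(ex,(1-e)y)=b(x,(1-e)y)$.
\end{proof}

The \emph{type} of a splitting $e$ is the isomorphism class of the $F[z]$-module $eF^m$, where $F$ is the field of fractions of $R$.
We compare the types of rational and $p$-adic splittings by extending scalars to $\Q_p$.

The \emph{dual} of an $R[z]$-module $X$ is $X^*:=\Hom_R(X,R)$, with $z$ acting as the transpose of $1-z$.
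For every idempotent $e\in A_R$, the form $b$ identifies $e^*R^m$ with $(eR^m)^*$.
In particular $R^m$ is self-dual, and $R^m\cong X\oplus X^*$ if $X$ is the image of a splitting.

Conversely, let $N$ be the $\Z[z]$-module defined by a square integral matrix $Z$.
Then
\[
H(N):=\begin{pmatrix}0&\eps(I-Z^T)\\ Z&0\end{pmatrix}
\]
is a hyperbolic Seifert matrix whose module is $N\oplus N^*$, with both summands isotropic.
The same construction makes sense over $\Z_p$, and it takes direct sums to orthogonal sums.

The following well-known fact provides the inverses in $\Gds$.
It holds, with the same proof, for forms over any of our rings $R$.

\begin{lemma}\label{lem:Inverse}
The matrix $V\oplus-V$ is hyperbolic.
\end{lemma}
\begin{proof}
The submodules $\{(x,x)\}$ and $\{(zx,(z-1)x)\}$ are complementary.
The first is clearly isotropic.
So is the second, because $\theta(zx,zy)$ and $\theta((z-1)x,(z-1)y)$ both equal $b(x,z^2(1-z)y)$.
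\end{proof}

\subsection{The Blanchfield form}\label{sub:Blanchfield}

Set $w:=z(1-z)$, so that $w^*=w$.
For a prime $p$, the powers $w^{i!}$ converge in $M_m(\Z_p)$ to an idempotent $\pi_p$, which is central in $A_{\Q_p}$ and satisfies $\pi_p^*=\pi_p$.
We obtain a decomposition
\begin{equation}\label{eq:UnitPart}
\Z_p^m=U_p\oplus U_p',\qquad U_p:=\pi_p\Z_p^m,\quad U_p':=(1-\pi_p)\Z_p^m,
\end{equation}
which is orthogonal with respect to $\theta$.
Here $w$ is invertible on the unit part $U_p$ and nilpotent modulo $p$ on $U_p'$.

The Blanchfield form is \emph{hyperbolic} if the Alexander module is the direct sum of two submodules on which this form vanishes.
We use Trotter's description of it~\cite{Trotter}.
Every Seifert matrix can be reduced to one with nonzero determinant without changing the Blanchfield form.
If $\det V\neq0$, then the Alexander module is
\[
\mathcal M:=\bigcup_{i\geq0}w^{-i}\Z^m\subset\Q^m,
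\]
with $t$ acting as $1-z^{-1}$, and the Blanchfield form vanishes on a submodule exactly when $b$ does.

\begin{lemma}\label{lem:Blanchfield}
Suppose that $\det V\neq0$.
The Blanchfield form of $V$ is hyperbolic if and only if there is a splitting $e\in A_\Q$ such that $\pi_pe\in A_{\Z_p}$ for every prime $p$.
\end{lemma}
\begin{proof}
By the description above and Lemma~\ref{lem:Splitting}, the form is hyperbolic if and only if some rational splitting $e$ preserves $\mathcal M$.
This happens if and only if $e$ preserves $\mathcal M\otimes\Z_p$ for every $p$.
Inverting $w$ on $U_p'$ also inverts $p$, so $\mathcal M\otimes\Z_p=U_p\oplus(U_p'\otimes\Q)$.
As $e$ commutes with $\pi_p$, it preserves this module exactly when it preserves $U_p$, that is, when $\pi_pe$ is integral.
\end{proof}

\section{Local invariants}\label{sec:Local}

The goal of this section is to decide hyperbolicity when $R$ is one of $\Q,\R,\Q_p$ or $\Z_p$, which we assume throughout.
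Subsection~\ref{sub:Residual} treats these rings together, following the method of~\cite{QSS}, and Subsection~\ref{sub:Signatures} makes the real case explicit.

\subsection{Residual forms}\label{sub:Residual}

Write $A=A_R$, let $J$ be its Jacobson radical, and set $\overline A:=A/J$.
The ideal $J$ is preserved by the involution, and $A$ is $J$-adically complete.
When $R$ is a field, $J$ is nilpotent.

\begin{lemma}\label{lem:Lift}
Every splitting in $\overline A$ lifts to a splitting in $A$.
\end{lemma}
\begin{proof}
Choose any lift $x\in A$.
The element $1-x-x^*$ is self-adjoint and lies in $J$.
Since $z$ is central and $z+z^*=1$, the element $y:=x+z(1-x-x^*)$ is a lift with $y+y^*=1$.
The polynomial $\varphi(y):=3y^2-2y^3$ satisfies
\[
\varphi(1-y)=1-\varphi(y),\qquad \varphi(y)-y\in(y^2-y)\Z[y],\qquad \varphi(y)^2-\varphi(y)\in(y^2-y)^2\Z[y].
\]
As $y^2-y\in J$, the iterates of $\varphi$ applied to $y$ converge to an idempotent lift $e$ with $e^*=1-e$.
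\end{proof}

The Krull--Schmidt theorem holds for $R[z]$-modules that are finitely generated over $R$.
Writing $R^m\cong\bigoplus_XX^{r_X}$, where the $X$ are pairwise non-isomorphic and indecomposable, we have
\[
\overline A\cong\prod_XM_{r_X}(D_X),
\]
where $D_X$ is the residue division ring of the local ring $\End(X)$.
Each $D_X$ is a field.
Indeed it is finite if $R=\Z_p$, while if $R$ is a field, then $X\cong R[z]/(f^j)$ with $f$ irreducible and $D_X\cong R[z]/(f)$.

For an idempotent $e\in A$, the rank of $e$ in the factor indexed by $X$ is the multiplicity of $X$ in $eR^m$.
Since $e^*R^m\cong(eR^m)^*$, the involution carries the factor indexed by $X$ to the one indexed by $X^*$.
If $X\cong X^*$, then we obtain an involution on $M_{r_X}(D_X)$.
It is the adjoint involution of a nonsingular form on $D_X^{r_X}$, which is unique up to a scalar~\cite[Theorem~4.2]{KMRT}.

\begin{definition}\label{def:Residual}
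The forms obtained in this way from the self-dual indecomposable summands of $R^m$ are the \emph{residual forms of $V$ over $R$}.
\end{definition}

If the involution is nontrivial on $D_X$, then the residual form is Hermitian.
Otherwise $2z=1$ in $D_X$, so the characteristic is not two and the form is symmetric or alternating.
This second case requires $2z-1$ to be a non-unit of $A$.
It therefore only occurs when $R=\Z_p$ and $p$ divides $\det(V-\eps V^T)$.

\begin{proposition}\label{prop:Local}
The following assertions hold.
\begin{enumerate}
\item $V$ is hyperbolic over $R$ if and only if all its residual forms over $R$ are hyperbolic.
In this case, every $R[z]$-module $Y$ with $Y\oplus Y^*\cong R^m$ is isomorphic to the image of a splitting.
\item If $V\oplus V'$ and $V'$ are hyperbolic over $R$, then so is $V$.
\item The residual forms of $rV$ are the orthogonal sums of $r$ copies of the residual forms of $V$.
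\end{enumerate}
\end{proposition}
\begin{proof}
We prove the first assertion.
By Lemma~\ref{lem:Lift}, it suffices to describe the splittings in $\overline A$.
In a factor with $X\cong X^*$, a splitting is the same as a pair of complementary isotropic subspaces for the residual form, and it has rank $r_X/2$.
In a pair of factors exchanged by the involution, $(a,1-a^*)$ is a splitting for every idempotent $a$, so all pairs of ranks with sum $r_X$ occur.
These are exactly the constraints that $Y\oplus Y^*\cong R^m$ places on the multiplicities of the summands of $Y$.

For the second assertion, let $A=A_R(V\oplus V')$ and let $\rho\in A$ be the projection onto the first summand, a self-adjoint idempotent.
Then $A_R(V)=\rho A\rho$, and this ring has radical $\rho J\rho$~\cite[Theorem~21.10]{Lam}.
If $(E,h)$ is a residual form of $V\oplus V'$, then $E$ is the orthogonal sum of $\rho E$ and $(1-\rho)E$.
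The residual forms of $V$ are the nonzero forms $h|_{\rho E}$, and those of $V'$ are the nonzero forms $h|_{(1-\rho)E}$.
The claim now follows from the first assertion and Witt's theorem, which applies because the form is Hermitian whenever the characteristic is two.

The third assertion holds because $A_R(rV)=M_r(A_R(V))$, with involution $(a_{il})\mapsto(a_{li}^*)$.
\end{proof}

\begin{remark}\label{rem:Finite}
Recall the classification of nonsingular forms over a finite field $D$.
Alternating forms are hyperbolic, a Hermitian form is hyperbolic exactly when its rank is even, and in odd characteristic a symmetric form is hyperbolic exactly when it has even rank and trivial discriminant.
Consequently $4h$ is always hyperbolic, and $2h$ fails to be hyperbolic exactly when $h$ is symmetric of odd rank and $|D|\equiv3\pmod4$.
\end{remark}

\subsection{Signatures}\label{sub:Signatures}

On $\C^m$, consider the nonsingular Hermitian form $\beta(x,y):=\kappa\, b(\overline x,y)$, where $\kappa=1$ if $\eps=1$ and $\kappa=\sqrt{-1}$ if $\eps=-1$.
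Let $\lambda$ be a complex number with real part $\frac12$ and positive imaginary part, and set $\nu:=\sqrt{-1}(z-\lambda)$.
Since $z^*=1-z$ and $\overline\lambda=1-\lambda$, the operator $\nu$ is self-adjoint with respect to $\beta$.

\begin{definition}
For $j\geq1$, let $\sigma_{\lambda,j}(V)$ be the signature of the Hermitian form $\beta(x,\nu^{j-1}y)$ on $F_j:=\ker\nu^j$.
\end{definition}

These integers are additive under block sum, and for a given $V$ only finitely many are nonzero.
They can be nonzero only when $\lambda$ is an eigenvalue of $z$, that is, when the unit complex number $1-\lambda^{-1}$ is a root of the Alexander polynomial $\det(tV+\eps V^T)$.
The next statement is essentially contained in~\cite{Milnor,LevineHyperbolic}.

\begin{proposition}\label{prop:Real}
$V$ is hyperbolic over $\R$ if and only if all the $\sigma_{\lambda,j}(V)$ vanish.
\end{proposition}
\begin{proof}
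A splitting commutes with $\nu$, so it decomposes $F_j$ into two subspaces on which the form vanishes.
The form may be singular, but its signature is zero by~\cite[Lemma~5.15]{ConwayOrson}.

For the converse, note that $F_j^\perp=\im\nu^j$, so the radical of the form on $F_j$ is $F_{j-1}+\nu F_{j+1}$.
The quotient $E_{\lambda,j}$ by this radical is the multiplicity space of the Jordan blocks of $z$ with eigenvalue $\lambda$ and size $j$.
As $\frac12$ is not an eigenvalue of $z$, every self-dual indecomposable summand of $\R^m$ has the form $\R[z]/((z-\lambda)(z-\overline\lambda))^j$ with $\lambda$ as above.
The corresponding factor of $\overline A$ is $\End_\C(E_{\lambda,j})$, and its involution is adjoint to the induced form on $E_{\lambda,j}$.
Thus the $\sigma_{\lambda,j}(V)$ are, up to sign, the signatures of the residual forms over $\R$, and Proposition~\ref{prop:Local} applies.
\end{proof}

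\section{The local--global principle}\label{sec:Global}

In this section we prove Theorems~\ref{thm:Stable} and~\ref{thm:Unstable}.
Subsection~\ref{sub:Rational} produces a rational splitting, Subsection~\ref{sub:Approximation} conjugates it to an integral one when the types agree, and Subsection~\ref{sub:Stable} shows that a stabilisation makes the types agree.

\subsection{Rational splittings}\label{sub:Rational}

We use Landherr's theorem~\cite[Chapter~10]{Scharlau}: two Hermitian forms over a quadratic extension $K/K_0$ of number fields are isometric if they are isometric over every completion of $K_0$.

\begin{proposition}\label{prop:Rational}
If $V$ is hyperbolic over $\R$ and over every $\Q_p$, then it is hyperbolic over $\Q$.
\end{proposition}
\begin{proof}
Let $(E,h)$ be a residual form of $V$ over $\Q$.
It is Hermitian with respect to a quadratic extension $K/K_0$ of number fields.
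For each completion $F$ of $\Q$, a splitting in $A_F=A_\Q\otimes F$ maps to a splitting in $\End_K(E)\otimes F$.
Hence $h$ is hyperbolic at every place of $K_0$ that does not split in $K$.
Such places exist, so $h$ has even rank.
At a split place, Hermitian forms are classified by their rank.
Thus $h$ is everywhere locally isometric to the hyperbolic form of the same rank, and so it is hyperbolic.
We conclude by Proposition~\ref{prop:Local}.
\end{proof}

\subsection{Integral splittings}\label{sub:Approximation}

We use the strong approximation theorem in the following form~\cite[Proposition~7.1 and Theorem~7.12]{PlatonovRapinchuk}.
Let $G$ be a connected linear algebraic group over $\Q$.
Suppose that the quotient of $G$ by its unipotent radical is semisimple and simply connected, and that each of its $\Q$-simple factors has a noncompact group of real points.
Then $G(\Q)$ is dense in $G(\mathbb A_f)$, where $\mathbb A_f$ is the ring of finite ad\`eles.

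The isometry group of $V$ does not satisfy these hypotheses, because it maps onto a torus.
The point of the next proof is that the stabiliser of a splitting already accounts for every $p$-adic point of this torus.

\begin{proposition}\label{prop:Approximation}
For each prime $p$, let $O_p$ be a subring of $A_{\Q_p}$ that contains $A_{\Z_p}$.
Let $e\in A_\Q$ be a splitting, and suppose that each $O_p$ contains a splitting $e_p$ of the same type as $e$.
Then some splitting in $A_\Q$ lies in $O_p$ for every $p$.
\end{proposition}
\begin{proof}
Write $\overline{A_\Q}=\prod_XM_{r_X}(D_X)$ and let $C=\prod_XD_X$ be its centre.
For each field $F$ containing $\Q$, taking determinants in every factor gives a homomorphism
\[
\delta\colon(A_\Q\otimes F)^\times\to(C\otimes F)^\times
\]
with $\delta(a^*)=\delta(a)^*$.
Let $G$ be the algebraic group over $\Q$ given by
\[
G(F)=\{g\in A_\Q\otimes F\mid g^*g=1,\ \delta(g)=1\}.
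\]

\smallskip\noindent\emph{Step 1: $G$ satisfies strong approximation.}
Let $\overline G$ be the group defined by the same equations in $\overline{A_\Q}$.
The kernel of $G\to\overline G$ lies in $1+J$, so it is unipotent, and hence connected.
The map is surjective: if $u$ is any lift of a point of $\overline G$, then $u^*u\in1+J$, and $u(u^*u)^{-1/2}$ is a lift that lies in $G$.
Here the square root is given by the binomial series, which terminates.

The group $\overline G$ is a product of restrictions of scalars of groups of two kinds.
Each pair $X\not\cong X^*$ contributes $\mathrm{SL}_{r_X}$ over $D_X$, and each residual form $h$ contributes $\mathrm{SU}(h)$.
Because $e$ exists, each $h$ is hyperbolic.
So every nontrivial factor is simply connected, almost simple and isotropic, and in particular has noncompact real points.

\smallskip\noindent\emph{Step 2: there is an element $g\in A_{\Q_p}$ with $g^*g=1$ and $geg^{-1}=e_p$.}
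An isomorphism $e\Q_p^m\cong e_p\Q_p^m$ and its inverse give elements $a\in e_pA_{\Q_p}e$ and $a'\in eA_{\Q_p}e_p$ with $a'a=e$.
Set $g:=a+(a')^*$.
We have
\[
a^*\in(1-e)A_{\Q_p}(1-e_p),\qquad (a')^*\in(1-e_p)A_{\Q_p}(1-e),
\]
so that $a^*a=0$ and $a'(a')^*=0$.
Hence $g^*g=a'a+(a'a)^*=1$ and $ge=a=e_pg$.

\smallskip\noindent\emph{Step 3: $g$ can be chosen in $G(\Q_p)$.}
The algebra $C\otimes\Q_p$ is a product of fields.
The involution is nontrivial on each field that it preserves, because it changes the sign of the unit $2z-1$.
As $\delta(g)\delta(g)^*=1$, Hilbert's Theorem~90 gives a unit $d=(d_X)\in\prod_XD_X\otimes\Q_p$ with
\[
d/d^*=\delta(g)^{-1}.
\]
If $e$ has rank zero in the factor indexed by $X$, then it has full rank in the different factor indexed by $X^*$.
Replacing $(d_X,d_{X^*})$ by $(1,d_{X^*}/d_X^*)$ does not change $d/d^*$.
We may therefore assume that $d_X=1$ whenever $e$ has rank zero in the factor indexed by $X$.

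In the remaining factors the determinant on the image of $e$ takes every unit value, and units lift modulo a nilpotent ideal.
So there is a unit $c$ of the ring $eA_{\Q_p}e$ such that $u:=c+1-e$ satisfies $\delta(u)=d$.
The elements $e$, $u$ and $u^*=c^*+e$ commute with each other.
Thus $s:=u(u^*)^{-1}$ commutes with $e$ and satisfies $s^*s=1$ and $\delta(s)=d/d^*$.
It follows that $g_p:=gs$ lies in $G(\Q_p)$ and conjugates $e$ to $e_p$.

\smallskip\noindent\emph{Step 4: conclusion.}
For all but finitely many primes we have $e\in A_{\Z_p}$, and for these primes we replace $e_p$ by $e$ and $g_p$ by $1$.
Let $\Gamma_p$ be the compact open subgroup $G(\Q_p)\cap M_m(\Z_p)$ of $G(\Q_p)$.
Then $\prod_p\Gamma_pg_p$ is a nonempty open subset of $G(\mathbb A_f)$, so by Step~1 it contains some $\gamma\in G(\Q)$.
Since $\gamma^*=\gamma^{-1}$, the element $\gamma e\gamma^{-1}$ is a splitting in $A_\Q$.
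For each $p$, writing $\gamma=\gamma_pg_p$ with $\gamma_p\in\Gamma_p\subset A_{\Z_p}$, we get $\gamma e\gamma^{-1}=\gamma_pe_p\gamma_p^*\in O_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Unstable}]
In both items, the condition is necessary by Lemmas~\ref{lem:Splitting} and~\ref{lem:Blanchfield}.
For sufficiency, let $e$ be the splitting determined by $\Q^m=L\oplus L'$.
The first item follows from Proposition~\ref{prop:Approximation} with $O_p=A_{\Z_p}$, since a rational matrix that is integral at every prime is integral.

For the second item, take $O_p=\{a\in A_{\Q_p}\mid\pi_pa\in A_{\Z_p}\}$.
Define $e_p$ to be the given splitting on $U_p$ and to agree with $e$ on $U_p'\otimes\Q$.
This is a splitting in $O_p$ of the same type as $e$.
Proposition~\ref{prop:Approximation} and Lemma~\ref{lem:Blanchfield} now show that the Blanchfield form is hyperbolic.
\end{proof}

\subsection{Stably hyperbolic matrices}\label{sub:Stable}

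To remove the condition on types, we construct a hyperbolic matrix that has $p$-adic splittings of every possible type.

\begin{lemma}\label{lem:Flexible}
Let $L$ be a finite-dimensional $\Q[z]$-module on which the eigenvalues of $z$ are algebraic integers.
There is a $z$-invariant lattice $N\subset L$ with the following property.
For every prime $p$ and every $\Q_p[z]$-module $Y$ with $Y\oplus Y^*\cong(L\oplus L^*)\otimes\Q_p$, the matrix $H(N)$ has a splitting over $\Z_p$ of type $Y$.
\end{lemma}
\begin{proof}
Decompose $L$ into summands $\Q[z]/(f^j)$, with $f$ irreducible.
For one such summand, let $\xi$ be a root of $f$ and let $\mathcal O$ be the ring of integers of $K=\Q(\xi)$.
Since $f'(\xi)\neq0$, the summand is isomorphic to $K[\eta]/(\eta^j)$, with $z$ acting as $\xi+\eta$.
It contains the $z$-invariant lattice $\mathcal O[\eta]/(\eta^j)$, and we let $N$ be the direct sum of these lattices.

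The ring $\mathcal O\otimes\Z_p$ is the product of the completions of $\mathcal O$ at the primes above $p$, and these correspond to the irreducible factors of $f$ over $\Q_p$.
Hence $N\otimes\Z_p=\bigoplus_iN_i$, where each $N_i\otimes\Q$ is an indecomposable $\Q_p[z]$-module.
Over $\Z_p$, the matrix $H(N)$ is the orthogonal sum of the $H(N_i)$, and each $H(N_i)$ has one splitting with image $N_i$ and another with image $N_i^*$.

For an indecomposable $\Q_p[z]$-module $X$, the hypothesis on $Y$ and the Krull--Schmidt theorem show that $Y$ and $L\otimes\Q_p$ have the same number of indecomposable summands isomorphic to $X$ or to $X^*$.
So $Y$ is obtained from $\bigoplus_iN_i\otimes\Q$ by replacing some summands with their duals.
The corresponding choice of splittings has type $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stable}]
Conditions (2) and (3) are equivalent by Propositions~\ref{prop:Local} and~\ref{prop:Real} and Remark~\ref{rem:Finite}.
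The second item of Proposition~\ref{prop:Local} shows that (1) implies (2).

Assume (2), and choose a splitting $e_p$ of $V$ over each $\Z_p$.
By Proposition~\ref{prop:Rational}, there is also a rational splitting $e$.
Apply Lemma~\ref{lem:Flexible} to $L:=e\Q^m$, and set $H:=H(N)$.
The sum of $e$ and the projection onto $N^*\otimes\Q$ is a rational splitting of $V\oplus H$ of type $L\oplus L^*\cong\Q^m$.

Fix a prime $p$ and set $Y:=(1-e_p)\Q_p^m$.
Then $Y\oplus Y^*\cong\Q_p^m\cong(L\oplus L^*)\otimes\Q_p$, so $H$ has a splitting over $\Z_p$ of type $Y$.
Its sum with $e_p$ is a splitting of $V\oplus H$ over $\Z_p$ of type $e_p\Q_p^m\oplus Y=\Q_p^m$.
The types now agree at every prime, so $V\oplus H$ is hyperbolic by Theorem~\ref{thm:Unstable}.
\end{proof}

Note that the stabilising matrix $H$ has the same size as $V$.

\section{The structure of the group}\label{sec:Structure}

In this section we first determine the orders of the elements of $\Gds$, then its isomorphism type, and finally we apply the results to knots.

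\subsection{Elements of finite order}

For even multiples, no stabilisation is needed.

\begin{lemma}\label{lem:Even}
If $2V$ is stably hyperbolic, then $2V$ is hyperbolic.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:Stable} and Proposition~\ref{prop:Rational}, $2V$ is hyperbolic over $R=\Q$ and over each $R=\Z_p$.
Its module is $Y\oplus Y^*$, where $Y=R^m$ is the self-dual module of $V$.
By the first item of Proposition~\ref{prop:Local}, there is a splitting over $R$ with image isomorphic to $R^m$.
These splittings all have the same type, so Theorem~\ref{thm:Unstable} applies.
\end{proof}

\begin{proposition}\label{prop:Orders}
The class $[V]$ has finite order if and only if all the $\sigma_{\lambda,j}(V)$ vanish.
In this case $4V$ is hyperbolic, and $[V]$ has order four exactly when, over some $\Z_p$, it has a symmetric residual form of odd rank over a field $D$ with $|D|\equiv3\pmod4$.
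\end{proposition}
\begin{proof}
By Proposition~\ref{prop:Real}, the signatures are homomorphisms $\Gds\to\Z$, so they vanish on classes of finite order.
Conversely, if they vanish on $V$, then all multiples of $V$ are hyperbolic over $\R$.
By Proposition~\ref{prop:Local} and Remark~\ref{rem:Finite}, $4V$ is hyperbolic over every $\Z_p$, and $2V$ is hyperbolic over every $\Z_p$ exactly when there is no residual form as in the statement.
Theorem~\ref{thm:Stable} and Lemma~\ref{lem:Even} complete the proof.
\end{proof}

\subsection{The isomorphism type}

We need a supply of torsion classes.

\begin{lemma}\label{lem:Torsion}
For each odd prime $p$, there is a Seifert matrix $V_p$ that is hyperbolic over $\Q$ and over $\Z_\ell$ for every prime $\ell\neq p$, and such that $A_{\Z_p}(V_p)$ is a local ring with residue field $\mathbb F_p$.
\end{lemma}
\begin{proof}
If $\eps=-1$, let $Z=(\frac{p+1}2)$ and $B=(1)$.
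If $\eps=1$, choose an integer $d$ such that $(p+1)^2-4d$ is divisible by $p$ but not by $p^2$, and let
\[
Z=\begin{pmatrix}0&-d\\1&p+1\end{pmatrix},\qquad B=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
In both cases $B^T=-\eps B$ and $ZB+\eps B^T(I-Z^T)=pB$.
It follows that
\[
V_p:=\begin{pmatrix}0&\eps(I-Z^T)\\ Z&B\end{pmatrix}
\]
is a Seifert matrix for which $L=\{(x,0)\}$ and $L'=\{(-By/p,y)\}$ are complementary and isotropic.
The associated splitting $e$ is integral at every prime except $p$, and it is not integral at $p$.

The element $z$ acts on $L$ by $Z$ and on $L'$ by $I-Z^T$.
Over $\Q_p$, these modules are simple, and they are non-isomorphic because the traces differ.
Their endomorphism fields are $\Q_p$ if $\eps=-1$, and ramified quadratic extensions of $\Q_p$ if $\eps=1$.
So $A_{\Q_p}$ is a product of two fields with residue field $\mathbb F_p$, and its only nontrivial idempotents are $e$ and $1-e$.
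The finite commutative $\Z_p$-algebra $A_{\Z_p}$ contains neither of them, and so it is local.
It maps onto $\mathbb F_p$, which is therefore its residue field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Structure}]
Given Proposition~\ref{prop:Orders}, only the isomorphism type remains.
Let $T$ be the torsion subgroup of the countable group $\Gds$.
The signatures embed $\Gds/T$ in a free abelian group, so $\Gds\cong T\oplus F$ with $F$ free.
The rank of $F$ is infinite, since $\Gds$ surjects onto the algebraic concordance group, which has infinite rank~\cite{LevineGroups}.

Since $4T=0$, Pr\"ufer's theorem shows that $T$ is a direct sum of copies of $\Z/2$ and $\Z/4$.
The number of copies of $\Z/4$ is the dimension of the $\mathbb F_2$-vector space $2T$.
The number of copies of $\Z/2$ is the dimension of $T[2]/2T$, where $T[2]$ is the subgroup annihilated by two.
We show that both are infinite.

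By Lemma~\ref{lem:Torsion}, $V_p$ has a single residual form over $\Z_p$, which is symmetric of rank one over $\mathbb F_p$.
By Theorem~\ref{thm:Stable} and Proposition~\ref{prop:Orders}, $[V_p]$ has order four if $p\equiv3\pmod4$, and order two if $p\equiv1\pmod 4$.

Consider a sum of classes $2[V_p]$ over a nonempty finite set of primes $p\equiv3\pmod4$.
At any prime in this set, exactly one summand fails to be hyperbolic, so the sum is nonzero by the second item of Proposition~\ref{prop:Local}.
Hence $2T$ has infinite dimension.

Next, let $X_p$ be the $\Z_p[z]$-module of $V_p$, which is self-dual and indecomposable.
Let $\phi_p(V)\in\Z/2$ be the parity of the multiplicity of $X_p$ in the $\Z_p[z]$-module of $V$.
This is additive and vanishes on modules of the form $Y\oplus Y^*$, so it defines a homomorphism $\phi_p\colon\Gds\to\Z/2$.
We have $\phi_p(V_p)=1$, and $\phi_p(V_\ell)=0$ for $\ell\neq p$.
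Thus the classes $[V_p]$ with $p\equiv1\pmod4$ are linearly independent in $T[2]/2T$.
\end{proof}

\begin{remark}
The same proof shows that the classes of matrices that are hyperbolic over $\Q$ form a subgroup isomorphic to $(\Z/2)^\infty\oplus(\Z/4)^\infty$.
This is the part of $\Gds$ that rational invariants do not detect.
\end{remark}

\subsection{Simple knots}

We use the following results on $(2k-1)$-knots, with $\eps=(-1)^k$.
Any two Seifert matrices of a knot are $S$-equivalent, and for $k\geq3$ every Seifert matrix is realised by a simple knot~\cite{LevineClassification}.
A doubly slice knot has a hyperbolic Seifert matrix~\cite{Sumners}.
For $k\geq3$, a simple knot is doubly slice if and only if its Blanchfield form is hyperbolic, and in particular if it has a hyperbolic Seifert matrix~\cite{Sumners,Kearton}.

Hyperbolicity is not preserved by $S$-equivalence, as Example~\ref{ex:SEquivalence} shows, so we check that the homomorphism $\DC_{2k-1}\to\Gds$ is well defined.

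\begin{lemma}\label{lem:SEquivalence}
$S$-equivalent Seifert matrices represent the same class in $\Gds$.
\end{lemma}
\begin{proof}
Let $V'$ be an elementary enlargement of $V$.
Its module $M'$ contains a primitive isotropic vector $v$ with $zv\in\{0,v\}$, such that the induced form on $v^\perp/\Z v$ is $V$.
The element $w$ acts as zero on both $\Z v$ and $M'/v^\perp$.
Hence the unit part of $V'$ over $\Z_p$ lies in $v^\perp\otimes\Z_p$ and projects isometrically onto the unit part of $V$.
For the same reason the forms on the spaces $F_j$ agree, so $V$ and $V'$ have the same signatures.

The summand $U_p'$ in~\eqref{eq:UnitPart} is always hyperbolic.
Indeed $z^2-z$ is nilpotent modulo $p$ on it, so the iterates of the polynomial $\varphi$ from Lemma~\ref{lem:Lift}, applied to $z$, converge to a splitting.
By Lemma~\ref{lem:Inverse}, $V'\oplus-V$ is therefore hyperbolic over every $\Z_p$.
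It is also hyperbolic over $\R$, and Theorem~\ref{thm:Stable} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Simple}]
The classes of simple knots form a subgroup of $\DC_n$ that surjects onto $\Gds$.
Suppose that a simple knot $K$ has a Seifert matrix $V$ such that $H$ and $V\oplus H$ are hyperbolic.
If $K'$ is a simple knot with Seifert matrix $H$, then $K'$ and $K\#K'$ are doubly slice.
So the subgroup maps isomorphically onto $\Gds$, and it is a direct summand.
The first two items now follow from Theorem~\ref{thm:Structure}.

For the third item, reduce the Seifert matrix until $\det V\neq0$; we must test the condition in the second item of Theorem~\ref{thm:Unstable}.
The residual forms over $\Q$ can be computed by linear algebra.
By Landherr's theorem, their ranks, signatures and finitely many Hilbert symbols decide whether $V$ is hyperbolic over $\Q$.
If it is not, then the knot is not doubly slice.

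Otherwise, by Proposition~\ref{prop:Local}, the types of rational splittings are the finitely many modules $L$ with $L\oplus L^*\cong\Q^m$.
We find one splitting $e$ of each type by enumerating rational matrices.
The condition at a prime $p$ holds automatically unless $p$ divides a denominator of $e$.
At each of the remaining primes, by Step~2 of Proposition~\ref{prop:Approximation}, it says that there exists $g\in A_{\Q_p}$ with $g^*g=1$ and $\pi_pgeg^*$ integral.
Here $\pi_p$ is the unique idempotent of $A_{\Z_p}$ such that $\pi_pw+1-\pi_p$ is invertible over $\Z_p$ and $(1-\pi_p)w^m\equiv0\pmod p$.
The condition is thus a first-order sentence about the valued field $\Q_p$, and such sentences are decidable~\cite{AxKochen}.
\end{proof}

\section{Examples}\label{sec:Examples}

In this section we illustrate our results, and we show that the three notions of hyperbolicity that occur in them are different.

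\subsection{A slice knot of order four}

\begin{example}\label{ex:Stevedore}
For $\eps=-1$, the matrix $V_3=\left(\begin{smallmatrix}0&1\\2&1\end{smallmatrix}\right)$ of Lemma~\ref{lem:Torsion} is a Seifert matrix for the stevedore knot $6_1$ or its mirror image.
This knot is slice, and its Seifert form is hyperbolic over $\Q$.
Nevertheless its class in $\mathcal G^{-1}_{ds}$ has order four, and the connected sum of four copies has a hyperbolic Seifert matrix.
\end{example}

\subsection{The condition on rational types}

The next example joins eigenspaces of $z$ in different ways at different primes, a device familiar from the failure of unique factorisation for simple knots~\cite{Bayer}.

\begin{example}\label{ex:Cancellation}
Set $c:=(1-\eps)/2$, and consider the Seifert matrices
\[
V=\begin{pmatrix}c&2&2&1\\-\eps&0&0&0\\-2\eps&0&0&9\\-\eps&0&-8\eps&0\end{pmatrix},
\qquad
H=\begin{pmatrix}0&2\\-\eps&0\end{pmatrix}.
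\]
The matrix $H$ is hyperbolic, and we claim that $V\oplus H$ is too.
Multiplying out shows that $P(V\oplus H)P^T=0$ and $P'(V\oplus H)(P')^T=0$, where
\[
P=\begin{pmatrix}7&-c&-1&0&4&0\\0&-4&0&0&0&7\\0&3&0&1&0&-5\end{pmatrix},
\qquad
P'=\begin{pmatrix}5&-c&0&\eps&3&0\\0&3&0&0&0&-5\\0&4&1&0&0&-7\end{pmatrix}.
\]
The six rows form a basis of $\Z^6$.
Indeed the two middle rows span the second and sixth standard basis vectors, the bottom rows then give the third and fourth, and the top rows give the first and fifth because $7\cdot3-4\cdot5=1$.
So $V$ is stably hyperbolic.

We now show that the Blanchfield form of $V$ is not hyperbolic, which implies that $V$ is not hyperbolic either.
We have
\[
z=\begin{pmatrix}-1&0&0&0\\c&2&2&1\\-1&0&-8&0\\-2\eps&0&0&9\end{pmatrix},
\]
with distinct eigenvalues $-1,2,-8,9$.
A rational splitting $e$ acts as $0$ or $1$ on each eigenline.
Since $e+e^*=1$ and $9=1-(-8)$, it takes different values at the eigenvalues $-8$ and $9$.

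Suppose that the Blanchfield form is hyperbolic.
As $\det z=\det(1-z)=144$, we have $\pi_5=\pi_7=1$, so Lemma~\ref{lem:Blanchfield} provides a splitting $e$ that is integral at $5$ and at $7$.
Let $p$ be one of these primes.
If $e$ took different values at two eigenvalues congruent to $-1$ modulo $p$, then $z+1$ would be singular modulo $p$ on both $e\Z_p^4$ and $(1-e)\Z_p^4$.
However, $z+1$ has rank three modulo $5$ and modulo $7$.
The prime $7$ therefore forces $e$ to take the same value at $-1$ and $-8$, and the prime $5$ forces it to take the same value at $-1$ and $9$.
This is a contradiction.
\end{example}

Our last example explains why Theorem~\ref{thm:Unstable} has two separate items.

\begin{example}\label{ex:SEquivalence}
For $\eps=-1$, consider
\[
V=\begin{pmatrix}0&1&1&1\\0&0&0&0\\1&0&0&3\\1&0&2&0\end{pmatrix},
\qquad\text{for which}\qquad
z=\begin{pmatrix}0&0&0&0\\0&1&1&1\\-1&0&-2&0\\1&0&0&3\end{pmatrix}.
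\]
Up to congruence, $V$ is an elementary enlargement of the hyperbolic matrix $\left(\begin{smallmatrix}0&3\\2&0\end{smallmatrix}\right)$, so its Blanchfield form is hyperbolic.
The eigenvalues of $z$ are $0,1,-2,3$, and $z$ has rank three modulo $2$ and modulo $3$.
As in Example~\ref{ex:Cancellation}, an integral splitting would take the same value at $0$ and $-2$, the same value at $0$ and $3$, and different values at $-2$ and $3$.
Hence $V$ is not hyperbolic.
So a knot with hyperbolic Blanchfield form can have a Seifert matrix that is not hyperbolic, contrary to a statement from~\cite{OrsonL} that is recalled in the introduction of~\cite{ConwayOrson}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AxKochen}
J.~Ax and S.~Kochen, \emph{Diophantine problems over local fields II}, Amer. J. Math. \textbf{87} (1965), 631--648.

\bibitem{Bayer}
E.~Bayer, \emph{Factorisation is not unique for higher dimensional knots}, Comment. Math. Helv. \textbf{55} (1980), 583--592.

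\bibitem{BKW}
E.~Bayer-Fluckiger, C.~Kearton and S.~M.~J.~Wilson, \emph{Hermitian forms in additive categories: finiteness results}, J. Algebra \textbf{123} (1989), 336--350.

\bibitem{BayerStoltzfus}
E.~Bayer-Fluckiger and N.~W.~Stoltzfus, \emph{Stably hyperbolic $\varepsilon$-Hermitian forms and doubly sliced knots}, J. Reine Angew. Math. \textbf{366} (1986), 129--135.

\bibitem{ConwayOrson}
A.~Conway and P.~Orson, \emph{Abelian invariants of doubly slice links}, arXiv:2101.09121.

\bibitem{GilmerLivingston}
P.~M.~Gilmer and C.~Livingston, \emph{On embedding $3$-manifolds in $4$-space}, Topology \textbf{22} (1983), 241--252.

\bibitem{Kearton}
C.~Kearton, \emph{Simple knots which are doubly-null-cobordant}, Proc. Amer. Math. Soc. \textbf{52} (1975), 471--472.

\bibitem{KimKim}
S.-G.~Kim and T.~Kim, \emph{Doubly slicing knots and embedding $3$-manifolds in $4$-manifolds}, arXiv:2602.04334.

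\bibitem{KMRT}
M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{Lam}
T.~Y.~Lam, \emph{A first course in noncommutative rings}, second edition, Springer, 2001.

\bibitem{LevineGroups}
J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem{LevineInvariants}
J.~Levine, \emph{Invariants of knot cobordism}, Invent. Math. \textbf{8} (1969), 98--110.

\bibitem{LevineClassification}
J.~Levine, \emph{An algebraic classification of some knots of codimension two}, Comment. Math. Helv. \textbf{45} (1970), 185--198.

\bibitem{LevineHyperbolic}
J.~Levine, \emph{Metabolic and hyperbolic forms from knot theory}, J. Pure Appl. Algebra \textbf{58} (1989), 251--260.

\bibitem{LivingstonMeier}
C.~Livingston and J.~Meier, \emph{Doubly slice knots with low crossing number}, New York J. Math. \textbf{21} (2015), 1007--1026.

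\bibitem{Milnor}
J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

\bibitem{OrsonWitt}
P.~Orson, \emph{Double Witt groups}, preprint, 2015; see also \emph{Double $L$-theory}, PhD thesis, arXiv:1503.06988.

\bibitem{OrsonL}
P.~Orson, \emph{Double $L$-groups and doubly slice knots}, Algebr. Geom. Topol. \textbf{17} (2017), 273--329.

\bibitem{OrsonPowell}
P.~Orson and M.~Powell, \emph{Doubly slice knots and metabelian obstructions}, arXiv:1909.08127.

\bibitem{PlatonovRapinchuk}
V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{QSS}
H.-G.~Quebbemann, W.~Scharlau and M.~Schulte, \emph{Quadratic and Hermitian forms in additive and abelian categories}, J. Algebra \textbf{59} (1979), 264--289.

\bibitem{Ruberman}
D.~Ruberman, \emph{Doubly slice knots and the Casson--Gordon invariants}, Trans. Amer. Math. Soc. \textbf{279} (1983), 569--588.

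\bibitem{Scharlau}
W.~Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.

\bibitem{Stoltzfus}
N.~W.~Stoltzfus, \emph{Algebraic computations of the integral concordance and double null concordance group of knots}, Knot theory (Plans-sur-Bex, 1977), Lecture Notes in Math. \textbf{685}, Springer, 1978, 274--290.

\bibitem{Sumners}
D.~W.~Sumners, \emph{Invertible knot cobordisms}, Comment. Math. Helv. \textbf{46} (1971), 240--256.

\bibitem{Trotter}
H.~F.~Trotter, \emph{On $S$-equivalence of Seifert matrices}, Invent. Math. \textbf{20} (1973), 173--207.

\end{thebibliography}
\end{document}
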